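\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\FF}{\mathbf F}
\newcommand{\cor}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
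\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Categorification for arbitrary highest weights]
{Categorification of Irreducible Modules\\ of Arbitrary Highest Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the cyclotomic categorification theorem for a symmetrizable quantum group to every highest weight $\Lambda$, not necessarily dominant or integral. Modules over the cyclotomic quotient are replaced by matrix factorizations of an explicit central element in an extension of the Khovanov-Lauda-Rouquier algebra. Their Grothendieck group is a highest weight module, and their characters span exactly the irreducible module $V(\Lambda)$. For dominant integral $\Lambda$ the construction gives back the cyclotomic quotient. In that case we also prove the integral categorification theorem without assuming that the degree zero part of the base ring is a field.
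\end{abstract}

\maketitle

\section{Introduction}

The \emph{Khovanov-Lauda-Rouquier algebras} $R=\bigoplus_{\beta\in Q^+}R(\beta)$ of \cite{KL09,KL11,R08} categorify the negative half of a symmetrizable quantum group $U_q(\g)$. The Grothendieck group $[\Rep(R)]$ of their finite-dimensional graded modules is dual to $U_q^-(\g)$. After an extension of scalars it may therefore be viewed as the dual Verma module of any highest weight $\Lambda$, and it contains the irreducible module $V(\Lambda)$.

When $\Lambda$ is dominant integral, this submodule is cut out by the \emph{cyclotomic quotient} $R^\Lambda$ of $R$. Kang and Kashiwara \cite{KK12} and Webster \cite{Web17} proved the conjecture of Khovanov and Lauda that
\begin{equation}\label{eq:KK}
[\Proj(R^\Lambda)]\simeq V_\A(\Lambda),\qquad
[\Rep(R^\Lambda)]\simeq V_\A(\Lambda)^\vee,
\end{equation}
where $\A=\Z[q,q^{-1}]$ and the degree zero part of the base ring is a field. Kang, Kashiwara and Oh obtained versions for generalized Kac-Moody algebras and for quiver Hecke superalgebras \cite{KKO13a,KKO13b}, again for dominant weights. Outside the integrable setting, Naisse and Vaz \cite{NV22} categorified Verma and parabolic Verma modules by enlarging $R$; see \cite{Gui26} for recent work on these algebras. A general $V(\Lambda)$ is not a parabolic Verma module. It need not be spanned by classes of simple $R$-modules either, so in general no quotient of $R$ describes it (Remark~\ref{rem:need}).

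In this paper we treat \emph{all} weights $\Lambda$. We adjoin to $R(\beta)$ one generator $\pi$, which carries the last strand to the front, and obtain a graded noetherian algebra $Z(\beta)$. It has a central element $W_\gamma$ of degree $-c(\gamma)$ for each $0<\gamma\le\beta$, where
\[
c(\gamma)=2(\Lambda+\rho|\gamma)-(\gamma|\gamma).
\]
The role of the cyclotomic relation is played by the \emph{potential}
\[
W=W_{\mathrm{cyc}}+\sum_{c(\gamma)=0}t_\gamma W_\gamma .
\]
Here the scalars $t_\gamma$ are indeterminates, and $W_{\mathrm{cyc}}$ has one term for each $i$ with $\langle h_i,\Lambda\rangle\in\Z_{\ge0}$.

Let $\cC^\Lambda(\beta)$ be the derived category of finitely generated factorizations of $W$ on which the dots act nilpotently, and put $\cC^\Lambda=\bigoplus_\beta\cC^\Lambda(\beta)$. Restriction and induction give functors $E_i$, $F_i$ on $\cC^\Lambda$. The module $G_\beta=R(\beta)$, with $\pi$ acting by zero, is a factorization of $W$. For $X\in\cC^\Lambda(\beta)$, the space $\Hom^*(G_\beta,X)$ is a finite-dimensional $R(\beta)$-module. We call its Euler characteristic $\chi(X)\in[\Rep(R)]$ the \emph{character} of $X$.

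Our main result is the following (Theorems~\ref{thm:main} and~\ref{thm:dom}). The subscript $\FF$ denotes extension of scalars to a field of rational functions.
\begin{enumerate}[{\rm(1)}]
\item For every $\Lambda$, the functors $E_i$ and $F_i$ make $[\cC^\Lambda]_\FF$ a highest weight module with highest weight $\Lambda$.
\item For every $\Lambda$, the characters span the irreducible module:
\[
\chi\bigl([\cC^\Lambda]_\FF\bigr)\simeq V(\Lambda).
\]
\item If $\Lambda$ is dominant integral, then $\Hom^*(G_\beta,G_\beta)^{\mathrm{op}}\simeq R^\Lambda(\beta)$, and $\chi$ is an isomorphism onto $[\Rep(R^\Lambda)]_\FF$.
\end{enumerate}
Thus (2) extends the second isomorphism of \eqref{eq:KK}, over $\FF$, to all weights. The irreducibility is an effect of the potential: for $W=0$ the characters span the whole dual Verma module. Two points are left open for non-dominant $\Lambda$. We do not prove that $\chi$ is injective, and we do not determine the integral form given by the characters.

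Our second result removes the hypothesis on the base ring from the first isomorphism of \eqref{eq:KK} (Theorem~\ref{thm:ring}). For dominant integral $\Lambda$ and any commutative graded ring $k=\bigoplus_{n\ge0}k_n$, we have
\[
[\Proj(R^\Lambda_k)]\simeq K_0(k_0)\otimes_\Z V_\A(\Lambda).
\]
In particular, the conjecture of Khovanov and Lauda holds over $\Z$. A result of this kind for categorified quantum $\mathfrak{sl}_2$ is in \cite{KLMS12}.

The key to (1) and (2) is a categorical form of the Casimir argument. The central element $\pi^{|\beta|}=W_\beta$ has degree $-c(\beta)$, and the modules that it kills are built from induced modules. If $c(\beta)\ne0$, multiplication by $W_\beta$ shows that every class is induced. If $c(\beta)=0$, a singular vector may occur, and we reach the same conclusion from the transcendence of $t_\beta$.

Several ingredients come from geometry, although the proofs are algebraic. The algebra $Z(\beta)$ is a positive part of a cylindrical algebra of the kind studied by Webster \cite{Web22}. It is modelled on the realization of zastava spaces as positive parts of Coulomb branches \cite{BFN19}, where the $W_\gamma$ are monopole operators. Verma modules were constructed from Laumon and zastava spaces in \cite{BF05,BFN22}, and we recall that Rouquier has announced work with DeHority on $2$-representations on such spaces. The term $W_{\mathrm{cyc}}$ is an analogue of the Gaiotto-Witten superpotential \cite{GW12}. Our use of a potential that is linear in $t_\beta$ was suggested by Orlov's dimensional reduction \cite{Orl06}.

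The paper is organized as follows. Section~2 fixes notation for highest weight modules. In Section~3 we construct $Z(\beta)$ and $W$. Section~4 deals with induction, restriction and their commutation relations. We prove (1) and (2) in Section~5, and treat dominant integral weights in Section~6.

\section{Quantum groups and highest weight modules}

Fix a symmetrizable Cartan datum with finite index set $I$, Cartan matrix $(a_{ij})$, weight lattice $P$, simple roots $\alpha_i$ and simple coroots $h_i$. The invariant form satisfies $(\alpha_i|\alpha_i)\in2\Z_{>0}$. Put $q_i=q^{(\alpha_i|\alpha_i)/2}$ and $Q^+=\sum_i\Z_{\ge0}\alpha_i$, and let $2(\rho|\alpha_i)=(\alpha_i|\alpha_i)$. We write $P^+$ for the set of dominant integral weights. For $\beta\in Q^+$ of height $|\beta|=n$, let $I^\beta$ be the set of $\nu\in I^n$ with $\sum_a\alpha_{\nu_a}=\beta$.

Let $\Lambda\in\mathbf C\otimes P$ be arbitrary. Let $\Gamma\subset\mathbf C$ be the subgroup generated by $1$ and the $(\alpha_i|\Lambda)$, and let $\FF$ be the fraction field of the group ring $\Z[q^\Gamma]$. For $\Lambda\in P$ we have $\FF=\Q(q)$.

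Let $U_q(\g)$ be the quantum group over $\FF$ with generators $e_i,f_i,K_i^{\pm1}$. Our $U_q(\g)$-modules and their submodules are graded, $M=\bigoplus_{\beta\in Q^+}M_\beta$, with $K_i$ acting on $M_\beta$ by $q^{(\alpha_i|\Lambda-\beta)}$. The Verma module $M(\Lambda)$ has a unique irreducible quotient $V(\Lambda)$.

\begin{Lem}\label{lem:hw}
Let $M=\bigoplus M_\beta$ be a graded $U_q^-(\g)$-module generated by a non-zero vector $v\in M_0$. Assume that operators $e_i\colon M_\beta\to M_{\beta-\alpha_i}$ satisfy
\begin{equation}\label{eq:ef}
e_if_j-f_je_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{equation}
Then $M$ is a quotient of $M(\Lambda)$. Moreover $M/M'\simeq V(\Lambda)$, where
\[
M'_\beta=\{x\in M_\beta\mid e_{\nu_1}\cdots e_{\nu_n}x=0\text{ for all }\nu\in I^\beta\}.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:ef} and induction on the height, the $U_q^-(\g)$-linear surjection $M(\Lambda)\to M$ commutes with the $e_i$. A vector of $M_\beta$ generates a proper submodule if and only if it lies in $M'_\beta$.
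\end{proof}

\section{The Khovanov-Lauda-Rouquier algebra and its extension}

\subsection{The algebra $R(\beta)$}
Let $\cor_0$ be any field. For $i\ne j$, choose $Q_{ij}(u,v)=Q_{ji}(v,u)\in\cor_0[u,v]$ in which $u^{-a_{ij}}$ has a non-zero coefficient. We require $Q_{ij}$ to be homogeneous of degree $-2(\alpha_i|\alpha_j)$ for $\deg u=(\alpha_i|\alpha_i)$ and $\deg v=(\alpha_j|\alpha_j)$. Set
\[
\Sigma=\{\gamma\in Q^+\setminus\{0\}\mid c(\gamma)=0\},\qquad
\cor=\cor_0(t_\gamma\mid\gamma\in\Sigma),
\]
with indeterminates $t_\gamma$ of degree zero. Until \S\ref{ss:ring} we work over $\cor$, modules are $\Gamma$-graded, and $q^d$ is the grade shift by $d$.

Let $|\beta|=n$. The group $S_n=\langle s_1,\dots,s_{n-1}\rangle$ acts on
\[
\Pol=\bigoplus_{\nu\in I^\beta}\cor[x_1,\dots,x_n]e(\nu),\qquad
\deg x_ae(\nu)=(\alpha_{\nu_a}|\alpha_{\nu_a}),
\]
by permuting the indices. The ring of invariants $\cS$ is a polynomial ring in $n$ variables, and $\Pol$ is free over it. Let $\cS_+$ be the augmentation ideal. By \emph{localization} we mean inverting all non-zero homogeneous elements of $\cS$. Let $\cK$ be the localization of $\Pol$, and put
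\[
\tZ=\cK[y_1,\dots,y_n]\rtimes S_n .
\]

Choose a total order on $I$. Let $\zeta^{ij}(u,v)$ be $Q_{ij}(u,v)$, $(u-v)^{-1}$ or $1$, according as $i<j$, $i=j$ or $i>j$. Define
\[
\zeta_{ab}=\sum_\nu\zeta^{\nu_a\nu_b}(x_a,x_b)e(\nu)\in\cK^\times,\qquad
\tau_a=\zeta_{a,a+1}\Bigl(s_a-\sum_{\nu_a=\nu_{a+1}}e(\nu)\Bigr).
\]
We grade $\tZ$ by
\[
\deg y_ae(\nu)=-2(\Lambda|\alpha_{\nu_a}),\qquad
\deg e(\nu)s_a=-(\alpha_{\nu_a}|\alpha_{\nu_{a+1}})-\deg\zeta^{\nu_a\nu_{a+1}}.
\]
The last number is antisymmetric in $\nu_a,\nu_{a+1}$, so the relations of $S_n$ are homogeneous. There is a second grading, the \emph{$y$-degree}, in which the $y_a$ have degree one and $\cK\rtimes S_n$ has degree zero.

The subalgebra generated by $\Pol$ and the $\tau_a$ is the Khovanov-Lauda-Rouquier algebra $R(\beta)$, in its faithful polynomial representation \cite{KL09,KL11,R08}. Let $e(\beta',\gamma)$ be the sum of the $e(\nu\nu')$ with $\nu\in I^{\beta'}$ and $\nu'\in I^\gamma$. It is the unit of the subalgebra $R(\beta',\gamma)=R(\beta')\otimes R(\gamma)$ of $R(\beta'+\gamma)$. We write $R(m,n-m)$ for the sum of these subalgebras of $R(\beta)$ with $|\beta'|=m$. The convolution product is
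\[
M\circ N=R(\beta'+\gamma)e(\beta',\gamma)\otimes_{R(\beta',\gamma)}(M\otimes N).
\]
Let $L(i)=\cor$ be the simple module over $R(\alpha_i)=\cor[x]$. We use the following results of \cite{KL09,KL11,R08}.
\begin{enumerate}[{\rm(R1)}]
\item The right $R(\beta',\gamma)$-module $R(\beta'+\gamma)e(\beta',\gamma)$ is free on the $\tau_ue(\beta',\gamma)$, where $u$ runs over the minimal coset representatives. A restriction of a convolution product has the Mackey filtration indexed by double cosets.
\item Simple graded modules are finite-dimensional and absolutely simple. The class of $M$ in $[\Rep(R)]$ is determined by the graded dimensions $\dim_qe(\nu)M$.
\item The algebra $\Q(q)\otimes[\Rep(R)]$ of $\Z$-graded modules is isomorphic to the $\Q(q)$-form of $U_q^-(\g)$, with $[L(i)]$ corresponding to $f_i$.
\end{enumerate}

\subsection{The algebra $Z(\beta)$}
Put $\sigma=s_1\cdots s_{n-1}$ and
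\[
\pi=y_1\prod_{b>1}\zeta_{b1}^{-1}\cdot\sigma=\sigma\,y_n\prod_{b<n}\zeta_{bn}^{-1}.
\]

\begin{Def}
Let $Z(\beta)\subset\tZ$ be the subalgebra generated by $R(\beta)$ and $\pi$. We set $Z(0)=\cor$.
\end{Def}

The element $e(\alpha_i,\beta')\pi=\pi e(\beta',\alpha_i)$ has degree $(\alpha_i|\beta'-2\Lambda)$. For $m\le n$ we have
\begin{equation}\label{eq:pim}
\pi^m=\prod_{a\le m}\Bigl(y_a\prod_{b\ne a}\zeta_{ba}^{-1}\Bigr)\cdot\sigma^m .
\end{equation}
The first factor is invariant under $S_m\times S_{n-m}$. Hence
\begin{equation}\label{eq:rel}
\begin{gathered}
\pi\tau_a=\tau_{a+1}\pi\quad(a\le n-2),\qquad \pi^2\tau_{n-1}=\tau_1\pi^2,\\
\pi^mR(n-m,m)=R(m,n-m)\pi^m .
\end{gathered}
\end{equation}

The elements $y^\lambda u$ ($\lambda\in\Z^n$, $u\in S_n$) form the extended affine symmetric group $\hS_n$. It acts on $\Z$ by $n$-periodic permutations, with $y_a(b)=b+n\delta_{ab}$ for $1\le b\le n$. The element $\varpi=y_1\sigma$ is the shift $a\mapsto a+1$ and has length zero. Let $\hS_n^+$ be the submonoid where all $\lambda_a\ge0$, that is, where $w(\Z_{>0})\subset\Z_{>0}$. Clearly,
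\begin{equation}\label{eq:div}
w\in\hS_n^+\text{ and }w(n)>n\quad\Longrightarrow\quad w\varpi^{-1}\in\hS_n^+ .
\end{equation}
This applies to every $w\in\hS_n^+\setminus S_n$ that is increasing on $\{1,\dots,n\}$. So every $w\in\hS_n^+$ has a reduced expression in $s_1,\dots,s_{n-1},\varpi$. Fix one, and let $\tau_w$ be the corresponding product of the $\tau_a$ and $\pi$. In the Bruhat order,
\begin{equation}\label{eq:tri}
\tau_w\in\cK^\times w+\sum_{v<w}\cK v .
\end{equation}

\begin{Prop}\label{prop:basis}\hfill
\begin{enumerate}[{\rm(a)}]
\item $Z(\beta)=\bigoplus_{w\in\hS_n^+}\tau_w\Pol$. Modulo terms of length less than $\ell(u)+\ell(v)$, the product $\tau_u\tau_v$ equals $\tau_{uv}$ if the lengths add, and is zero otherwise.
\item $Z(\beta)$ is left noetherian.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Invert the $y_a$, and put $\tau_0=\pi\tau_{n-1}\pi^{-1}$ if $n\ge2$. By \eqref{eq:rel}, conjugation by $\pi$ permutes $\tau_0,\dots,\tau_{n-1}$ cyclically, and it acts on $\Pol$ as $\sigma$. So the defining relations of $R(\beta)$ hold with indices read modulo $n$. (For $n=2$ no braid relation is needed.) The usual straightening shows that the algebra generated by $R(\beta)$ and $\pi^{\pm1}$ is spanned over $\Pol$ by elements $\tau_w$, $w\in\hS_n$, which obey the stated product rule. By \eqref{eq:tri} they are independent, and a combination of them lies in $\tZ$ only if it involves no $w\notin\hS_n^+$.

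(b) Pass to the associated graded algebra for the length filtration. There, $\Pol$ and the $\tau_{y^J}$ generate a commutative algebra of finite type, where $y^J=\prod_{a\in J}y_a$ for $J\subset\{1,\dots,n\}$. We have
\[
\ell(y^\lambda u)=\sum_{a<b}|\lambda_a-\lambda_b+\epsilon_{ab}(u)|,\qquad\epsilon_{ab}(u)\in\{0,\pm1\}.
\]
Let $w=y^\lambda u\in\hS_n^+$ with $\max\lambda_a>n$. Some $r$ with $0<r<\max\lambda_a$ is not a value of $\lambda$. For $J=\{a\mid\lambda_a>r\}$ we get $w=y^Jw'$, with $w'\in\hS_n^+$ and lengths adding. Hence the graded algebra is a finitely generated left module over the commutative subalgebra.
\end{proof}

\subsection{The potential}
For $\gamma\ne0$, let $e_J(\gamma)$ be the sum of the $e(\nu)$ with $\sum_{a\in J}\alpha_{\nu_a}=\gamma$. Define
\begin{align*}
W_\gamma&=\sum_J\,y^J\prod_{a,b\in J,\ a\ne b}\zeta_{ab}^{-1}\cdot e_J(\gamma),\\
W_{\mathrm{cyc}}&=\sum_{\langle h_i,\Lambda\rangle\in\Z_{\ge0}}\ \sum_{a=1}^n x_a^{\langle h_i,\Lambda\rangle}y_a\,e_{\{a\}}(\alpha_i),\qquad
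W=W_{\mathrm{cyc}}+\sum_{\gamma\in\Sigma}t_\gamma W_\gamma .
\end{align*}
These elements are $S_n$-invariant, hence central in $\tZ$. We have $W_\gamma=0$ unless $\beta-\gamma\in Q^+$. Since $\deg\zeta^{ij}+\deg\zeta^{ji}=-2(\alpha_i|\alpha_j)$, the degree of $W_\gamma$ is $-c(\gamma)$. Thus $W$ has degree zero. By \eqref{eq:pim}, $W_\beta=\pi^n$.

\begin{Prop}\label{prop:W}
The elements $W_\gamma$ and $W_{\mathrm{cyc}}$ belong to $Z(\beta)$.
\end{Prop}

\begin{proof}
Put $m=|\gamma|$, $e=e(\gamma,\beta-\gamma)$ and $e'=e(\beta-\gamma,\gamma)$. Let $u,v$ run over the minimal representatives of $S_n/(S_m\times S_{n-m})$. The longest one is $w=\sigma^{-m}$, and $\ell(wu^{-1})+\ell(u)=\ell(w)$. The leading term of $\tau_w$ is
\[
\theta=\prod_{a\le n-m<b}\zeta_{ab}\cdot w,
\]
and $\theta^{-1}R(\beta-\gamma,\gamma)\theta=R(\gamma,\beta-\gamma)$. By \eqref{eq:pim}, the element $Y=\pi^m\theta e$ is the term of $W_\gamma$ with $J=\{1,\dots,m\}$.

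Let $p$ be the projection of $\cK\rtimes S_n$ onto $\cK\rtimes(S_m\times S_{n-m})$ along the other group elements. For $b\in e'R(\beta)$ and $a\in R(\beta)e$, put $\langle b,a\rangle=p(\theta^{-1}ba)$. This is the coefficient of $\tau_w$ in the expansion of $ba$ given by (R1), so it lies in $R(\gamma,\beta-\gamma)$. By the product rule, $\langle e'\tau_{wu^{-1}},\tau_ve\rangle=\delta_{uv}e$ whenever $\ell(v)\le\ell(u)$. Inverting this unitriangular matrix gives a basis $\{b_u\}$ of the left $R(\beta-\gamma,\gamma)$-module $e'R(\beta)$ with $\langle b_u,\tau_ve\rangle=\delta_{uv}e$.

Now $(\theta^{-1}b_u,\tau_ue)$ and $(eu^{-1},ue)$ are two pairs of dual bases for the pairing defined by $p$. Since $Y$ commutes with the image of $p$, we obtain
\begin{equation}\label{eq:dual}
\sum_u\tau_u\pi^mb_u=\sum_u\tau_uY\theta^{-1}b_u=\sum_uuYu^{-1}=W_\gamma .
\end{equation}
For $W_{\mathrm{cyc}}$, take $\gamma=\alpha_i$ and replace $\pi$ by $x_1^{\langle h_i,\Lambda\rangle}\pi$.
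\end{proof}

\section{Induction and restriction}

\subsection{Induction}
Let $\beta=\beta'+\gamma$ with $\gamma\ne0$. Put $m=|\beta'|$, $e=e(\beta',\gamma)$ and $B=Z(\beta')\otimes R(\gamma)\subset e\tZ e$. Then
\[
\widetilde\cF=\tZ e\Big/\sum_{a>m}\tZ y_ae
\]
is a $(\tZ,B)$-bimodule. Let $\cF$ be the image of $Z(\beta)e$ in $\widetilde\cF$.

\begin{Prop}\label{prop:F}\hfill
\begin{enumerate}[{\rm(a)}]
\item $\cF$ is a $(Z(\beta),B)$-bimodule, and $\cF\simeq R(\beta)e\otimes_{R(\beta',\gamma)}B$.
\item The potentials of $Z(\beta)$ and $Z(\beta')$ act on $\cF$ in the same way.
\item $\cF\simeq Z(\beta)e/Z(\beta)\pi R(\beta',\gamma)$ as a left module.
\item $\pi^m\cF\subset e\otimes B$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Let $\pi'$ be the element $\pi$ of $Z(\beta')$. In $\widetilde\cF$ we have
\begin{equation}\label{eq:act}
\pi e=0,\qquad \pi\tau_{n-1}\cdots\tau_me=e\pi'\quad(m>0).
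\end{equation}
The first identity is clear. For the second, expand $\tau_{n-1}\cdots\tau_m$ in group elements. Each one except $s_{n-1}\cdots s_m$ sends some $a>m$ to $n$, and so is killed by $y_n$. The remaining one has coefficient $\prod_{m\le b<n}\zeta_{bn}$, and contributes $s_1\cdots s_{m-1}\,y_m\prod_{b<m}\zeta_{bm}^{-1}=\pi'$.

By \eqref{eq:tri}, the $\tau_ue$ of (R1) are independent over $B$. Hence $R(\beta)eB\simeq R(\beta)e\otimes_{R(\beta',\gamma)}B$. As an $(R(n-1,1),B)$-bimodule, it is generated by $e$ and, if $m>0$, by $\tau_{n-1}\cdots\tau_me$. By \eqref{eq:rel} and \eqref{eq:act} it is stable under $\pi$, so it contains $\cF$. Conversely, \eqref{eq:act} shows that $\cF B\subset\cF$.

(b) In $We$, the terms that involve some $y_a$ with $a>m$ vanish. The others add up to the potential of $Z(\beta')$.

(c) Let $w\in\hS_n^+$ satisfy $w(a)>n$ for some $a$ with $m<a\le n$. Sorting the values on $\{m+1,\dots,n\}$ and using \eqref{eq:div}, we write $w=w'\varpi v$ with $v\in1\times S_{n-m}$ and lengths adding. So $\tau_we$ lies in $Z(\beta)\pi R(\beta',\gamma)$ modulo shorter terms. The quotient in (c) is therefore spanned over $\Pol$ by the $\tau_we$ for the other $w$. These $w$ form a basis of $\widetilde\cF$ over $\cK e$, and \eqref{eq:tri} finishes the proof.

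(d) Decompose $\widetilde\cF$ according to the cosets of $S_m\times S_{n-m}$ in $S_n$. Up to a unit on the left, $\pi^m$ is $\sigma^my_{n-m+1}\cdots y_n$. It kills every summand except that of $\sigma^{-m}$, and it maps this one into the summand of $1$. By \eqref{eq:tri}, the latter meets $\cF$ in $e\otimes B$.
\end{proof}

For a $Z(\beta')$-module $M$ and an $R(\gamma)$-module $N$, the convolution $M\circ N=\cF\otimes_B(M\otimes N)$ is thus a $Z(\beta)$-module. It is exact in $M$ and in $N$. The action of $\pi$ is determined by \eqref{eq:rel} and \eqref{eq:act}. It follows that the usual isomorphism $(M\circ N)\circ N'\simeq M\circ(N\circ N')$ commutes with $\pi$.

Let $\gamma=\alpha_i$ and write $\cF_i$ for $\cF$. Since $\pi$ is not a zero divisor, Proposition~\ref{prop:F}(c) gives an exact sequence
\begin{equation}\label{eq:resF}
0\to q^dZ(\beta)e(\alpha_i,\beta')\xrightarrow{\ \cdot\pi\ }Z(\beta)e(\beta',\alpha_i)\to\cF_i\to0,
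\end{equation}
where $d=(\alpha_i|\beta'-2\Lambda)$. It is right $R(\beta')$-linear.

Let $G_\beta$ be $R(\beta)$, regarded as the quotient of $Z(\beta)$ by its part of positive $y$-degree. Then $G_\beta e(\nu)=\cor\circ R(\alpha_{\nu_1})\circ\cdots\circ R(\alpha_{\nu_n})$.

\begin{Lem}\label{lem:lin}
There is a resolution $0\to P_n\to\cdots\to P_0\to G_\beta\to0$, homogeneous for both gradings, with $P_p=Z(\beta)\otimes_{R(\beta)}T_p$. Here $T_p$ is a finitely generated projective $R(\beta)$-module placed in $y$-degree $p$.
\end{Lem}

\begin{proof}
Apply $\circ\,R(\alpha_i)$ to such a resolution for $\beta'$. By \eqref{eq:resF}, the $p$-th term acquires a resolution of length one by modules of the required form, generated in $y$-degrees $p$ and $p+1$. Take iterated mapping cones, and sum over $i$.
\end{proof}

\subsection{Restriction}
Let $\beta=\beta'+\alpha_i$. Consider the anti-automorphism of $\tZ$ that reverses the words $\nu$ and sends
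\[
x_a\mapsto x_{n+1-a},\qquad y_a\mapsto y_{n+1-a},\qquad s_a\mapsto-s_{n-a}.
\]
It sends $\tau_a$ to $-\tau_{n-a}$ and $\pi$ to $(-1)^{n-1}\pi$. Applying it to $\cF_i$, we find that
\[
\cE_i=e(\alpha_i,\beta')Z(\beta)\big/\pi e(\beta',\alpha_i)Z(\beta)
\ \subset\ e(\alpha_i,\beta')\bigl(\tZ/y_1\tZ\bigr)
\]
is an $(R(\alpha_i)\otimes Z(\beta'),Z(\beta))$-bimodule, with $Z(\beta')$ acting through the indices $2,\dots,n$. It is free of finite rank on the left and free over $\cS$. The two potentials agree on it.

For a $Z(\beta)$-module $M$, define the $Z(\beta')$-modules $E_i^pM=\Tor_p^{Z(\beta)}(\cE_i,M)$. They vanish for $p>1$. For $p=0,1$ they are the cokernel and the kernel of
\begin{equation}\label{eq:E}
\pi\colon q^de(\beta',\alpha_i)M\longrightarrow e(\alpha_i,\beta')M .
\end{equation}
Up to a shift, this derived functor is right adjoint to induction.

\begin{Lem}\label{lem:adj}
In the derived category of $Z(\beta')$-modules,
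\[
\RHom_{Z(\beta)}(\cF_i,M)\simeq q^{-d}\,\cE_i\otimes^{\mathrm L}_{Z(\beta)}M[-1].
\]
\end{Lem}

\begin{proof}
By \eqref{eq:resF}, the left module $\cF_i$ is perfect, and $\RHom(\cF_i,Z(\beta))\simeq q^{-d}\cE_i[-1]$ as right modules. It remains to compare the left actions. Since $\cE_i$ is free over $\cS$, we may localize. Then $\widetilde\cF$ is resolved as a bimodule by multiplication by $y_n$. So $\Ext^1$ becomes $e(\beta',\alpha_i)(\tZ/y_n\tZ)$ with the obvious left action. Its identification with the localization of $\cE_i$ is left multiplication by $\prod_{b>1}\zeta_{b1}^{-1}\cdot\sigma$, which intertwines the two actions.
\end{proof}

\subsection{Commutation relations}
Call a $Z(\beta)$-module \emph{regular} if $\pi$ acts injectively on it, or if $\beta=0$.

\begin{Thm}\label{thm:comm}
Let $M$ be a regular $Z(\beta)$-module and $N$ an $R(\alpha_j)$-module.
\begin{enumerate}[{\rm(a)}]
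\item If $i\ne j$, then $E_i^1(M\circ N)=0$ and $E_i^0(M\circ N)\simeq(E_i^0M)\circ N$.
\item If $i=j$, then $E_i^1(M\circ N)\simeq q^{(\alpha_i|\beta-2\Lambda)}M\otimes N$, and there is an exact sequence
\[
0\to(E_i^0M)\circ N\to E_i^0(M\circ N)\to q^{-(\alpha_i|\beta)}M\otimes N\to0 .
\]
\end{enumerate}
All these maps are $Z(\beta+\alpha_j-\alpha_i)$-linear, and natural in $M$ and $N$.
\end{Thm}

\begin{proof}
Let $n=|\beta|$. Write $e(*,i)$ and $e(i,*)$ for the sums of the $e(\nu)$ with last, respectively first, letter $i$. The Mackey filtrations are
\begin{gather*}
0\to\delta_{ij}M\otimes N\to e(*,i)(M\circ N)\to q^{-(\alpha_i|\alpha_j)}\bigl(e(*,i)M\bigr)\circ N\to0,\\
0\to\bigl(e(i,*)M\bigr)\circ N\to e(i,*)(M\circ N)\to\delta_{ij}q^{-(\alpha_i|\beta)}M\otimes N\to0 .
\end{gather*}
The quotients are generated by $\tau_n(M\otimes N)$ and $\tau_1\cdots\tau_n(M\otimes N)$, respectively. By \eqref{eq:act}, $\pi(u\otimes v)=0$ and $\pi\tau_n(u\otimes v)=\pi u\otimes v$. So $\pi$ maps the quotient in the first sequence to the submodule in the second, and it does so by $\pi_M\circ N$. Taking the kernel and cokernel in \eqref{eq:E} gives all the assertions, except for linearity over $Z(\beta+\alpha_j-\alpha_i)$.

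The three maps in question are
\begin{gather*}
(E_i^0M)\circ N\to E_i^0(M\circ N),\\
E_i^0(M\circ N)\to\delta_{ij}M\otimes N,\qquad
\delta_{ij}M\otimes N\to E_i^1(M\circ N).
\end{gather*}
They are defined and natural for all $M$ and $N$, and their sources are right exact. So we may assume that $M=Z(\beta)$ and $N=R(\alpha_j)$. The targets are then torsion-free over $\cS$, and we may localize.

After localization, $M\circ N=\bigoplus_{p=1}^{n+1}s_p\cdots s_n(M\otimes N)$. Multiplication by $y_1$ resolves the localization of $\cE_i$ as a bimodule. Hence $E_i^0$ and $E_i^1$ are the cokernel and kernel of $y_1$ on $e(i,*)(M\circ N)$, with the action through the indices $2,\dots,n+1$. The summands with $p>1$ give $(e(i,*)M)\circ N$. The summand with $p=1$ gives $\delta_{ij}\sigma(M\otimes N)$, which is killed by $y_1$. Our three maps are the obvious ones multiplied by $1$, $\prod_{b>1}\zeta_{1b}^{-1}$ and $\prod_{b>1}\zeta_{b1}^{-1}$, respectively. These factors are symmetric in the indices $2,\dots,n+1$, so they commute with the action.
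\end{proof}

\section{Categorification of $V(\Lambda)$}

\subsection{The category $\cC^\Lambda$}
A \emph{factorization} is a finitely generated $Z(\beta)$-module $X=X^0\oplus X^1$ with an odd endomorphism $\delta$ of degree zero such that $\delta^2=W$. Let $\cD^\Lambda(\beta)$ be their absolute derived category \cite{EP15}. It is the quotient of the homotopy category by the thick subcategory generated by the totalizations of short exact sequences. In particular, short exact sequences give distinguished triangles. A module killed by $W$ is regarded as a factorization with $X^1=0$.

Call a module \emph{finite} if it is finitely generated and the $x_a$ act nilpotently on it. Let $\cC^\Lambda(\beta)$ be defined in the same way as $\cD^\Lambda(\beta)$, using finite modules. Put
\[
[\cC^\Lambda]_\FF=\bigoplus_{\beta\in Q^+}\FF\otimes_{\Z[q^\Gamma]}K_0\bigl(\cC^\Lambda(\beta)\bigr).
\]
The summand with $\beta=0$ is one-dimensional, with basis $v=[\cor]$.

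\begin{Lem}\label{lem:K0}
The triangulated category $\cC^\Lambda(\beta)$ is generated, without taking summands, by the finite modules killed by $W$. For every finite module $N$ we have $[N/WN]=[\Ker(W|_N)]$.
\end{Lem}

\begin{proof}
Given $X$, let $T$ be the contractible factorization with $T^0=T^1=X^1$ in which $T^1\to T^0$ is the identity. There is a morphism $T\to X$ which is the identity on $T^1$. Its kernel and cokernel are those of $\delta\colon X^1\to X^0$, placed in even degree. This proves the first claim. For the second, take the contractible $X$ with $X^0=X^1=N$ in which $X^1\to X^0$ is $W$.
\end{proof}

By Proposition~\ref{prop:F}(b), convolution with a finite-dimensional $R$-module is a triangulated functor on $\cC^\Lambda$. We set
\[
F_iX=X\circ L(i).
\]
The functors $E_i^p$ preserve finite modules, because $\cE_i$ is finitely generated over the noetherian ring $\cor[x]\otimes Z(\beta')$. Since $\cE_i$ is free over $\cS$, the modules $Z(\beta)/\cS_+^rZ(\beta)$ are regular. So every finite factorization is a quotient of a regular one, and the kernel is again regular. The regular factorizations therefore have the same absolute derived category, by the standard resolution argument of \cite[\S1.4]{EP15}. The functor $E_i^0$ is exact on them. We obtain a triangulated functor
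\[
E_i\colon\cC^\Lambda(\beta+\alpha_i)\to\cC^\Lambda(\beta)
\]
with distinguished triangles $E_i^1X[1]\to E_iX\to E_i^0X$.

For $X\in\cD^\Lambda(\beta)$ and $\epsilon\in\Z/2$, put
\[
H^\epsilon(X)=\bigoplus_{d\in\Gamma}\Hom_{\cD^\Lambda(\beta)}\bigl(q^dG_\beta,X[\epsilon]\bigr).
\]
This is a left $R(\beta)$-module. By Lemma~\ref{lem:chi} below, it is finite-dimensional when $X$ is finite. We then define
\[
\chi(X)=[H^0(X)]-[H^1(X)]\in[\Rep(R)]_\FF .
\]

\begin{Thm}\label{thm:main}
Let $\Lambda$ be an arbitrary weight.
\begin{enumerate}[{\rm(a)}]
\item The operators $e_i=q^{(\alpha_i|\Lambda)}[E_i]$ and $f_i=(q_i-q_i^{-1})^{-1}[F_i]$ make $[\cC^\Lambda]_\FF$ a highest weight $U_q(\g)$-module with highest weight $\Lambda$, generated by $v$.
\item The kernel of $\chi\colon[\cC^\Lambda]_\FF\to[\Rep(R)]_\FF$ is the maximal proper submodule. Hence the image of $\chi$ is isomorphic to $V(\Lambda)$.
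\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:main}}
We first explain how to compute $H^*(X)$. Let $(P_\bullet,h_0)$ be the resolution of Lemma~\ref{lem:lin}. Since $W$ kills $G_\beta$, there are higher homotopies $h_r\colon P_p\to P_{p+2r-1}$ for $r\ge1$, such that $\delta=\sum_{r\ge0}h_r$ satisfies $\delta^2=W$. They are constructed one at a time, as in \cite[Theorem 7.1]{Eis80}. We obtain a factorization $P=\bigoplus_pP_p$ and a morphism $P\to G_\beta$.

The kernel of this morphism is bounded and $h_0$-acyclic. Its top term generates a contractible subfactorization, and the quotient has the same form. So the kernel has a finite filtration by contractible factorizations, and $P\simeq G_\beta$. Since $P$ is a projective module, $\Hom(P,-)$ sends totalizations of short exact sequences to acyclic complexes. Therefore
\begin{equation}\label{eq:H}
H^*(X)=H^*\bigl(\Hom_{Z(\beta)}(P,X)\bigr).
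\end{equation}
The same applies to each summand $G_\beta e(\nu)$.

\begin{Lem}\label{lem:chi}
For $X\in\cC^\Lambda(\beta)$, the space $H^*(X)$ is finite-dimensional. There is $\kappa_\beta\in\pm q^\Gamma$, independent of $X$, such that
\[
\bigl(\dim_qe(\nu)\chi(X)\bigr)\,v=\kappa_\beta\,e_{\nu_1}\cdots e_{\nu_n}[X]\qquad(\nu\in I^\beta).
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:K0}, we may assume that $X=M$ is a module killed by $W$. Filter $\Hom(P,M)$ by the canonical truncations with respect to $h_0$. They are subcomplexes, because the other $h_r$ lower the cohomological degree. The map $h_1$ preserves $h_0$-cocycles, because $WM=0$. So the subquotients have cohomology $\Ext^p_{Z(\beta)}(G_\beta,M)$. Applying Lemma~\ref{lem:adj} $n$ times gives
\[
\RHom(G_\beta e(\nu),M)\simeq q^{-d_\beta}\,\cE_{\nu_1}\otimes^{\mathrm L}\cdots\otimes^{\mathrm L}\cE_{\nu_n}\otimes^{\mathrm L}M[-n],
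\]
where $d_\beta=\sum_{a<b}(\alpha_{\nu_a}|\alpha_{\nu_b})-2(\Lambda|\beta)$ depends only on $\beta$. The cohomology of this complex is a finite $Z(0)$-module. Now take Euler characteristics.
\end{proof}

\begin{Lem}\label{lem:dev}
Let $n=|\beta|>0$, and let $M$ be a finite $Z(\beta)$-module killed by $W$ and by $\pi^n$. Then $[M]\in\sum_if_i[\cC^\Lambda]_\FF$.
\end{Lem}

\begin{proof}
Put $U=\sum_if_i[\cC^\Lambda]_\FF$. First let $N$ be a finitely generated module over $B=Z(\beta')\otimes R(\gamma)$, with $\gamma\ne0$, which is killed by $W$ and has nilpotent dots. Then $R(\gamma)$ acts through a finite-dimensional quotient. By (R2), $N$ has a finite filtration with subquotients $M'\otimes L$, where $L$ is simple and $M'$ is finite and killed by $W$. By (R3), $[L]$ is a combination of classes $[L(i_1)\circ\cdots\circ L(i_r)]$. Hence
\begin{equation}\label{eq:ind}
[\cF\otimes_BN]\in U .
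\end{equation}

We show by induction on $m<n$ that $[M]\in U$ if $\pi^{m+1}M=0$. We may assume that $\pi^mM\ne0$. By \eqref{eq:rel},
\[
\pi R(m,n-m)\pi^mM\subset\pi^{m+1}M=0 .
\]
By Proposition~\ref{prop:F}(c), there is thus a decomposition $\beta=\beta'+\gamma$ with $|\beta'|=m$ for which the $B$-module
\[
\Hom_{Z(\beta)}(\cF,M)=\{u\in e(\beta',\gamma)M\mid\pi R(\beta',\gamma)u=0\}
\]
is non-zero. Let $N$ be a non-zero finitely generated graded submodule. It is killed by $W$ and has nilpotent dots.

The evaluation map $\phi\colon\cF\otimes_BN\to M$ is injective on $e\otimes N$. By Proposition~\ref{prop:F}(d),
\[
\pi^m\Ker\phi\subset\Ker\phi\cap(e\otimes N)=0 .
\]
The induction hypothesis gives $[\Ker\phi]\in U$; for $m=0$ the kernel is zero. With \eqref{eq:ind}, the class of the non-zero submodule $\operatorname{Im}\phi$ lies in $U$. Repeat the argument with $M/\operatorname{Im}\phi$. The process ends because $M$ is noetherian.
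\end{proof}

\begin{Prop}\label{prop:gen}
We have $[\cC^\Lambda]_\FF=\FF v\oplus\sum_if_i[\cC^\Lambda]_\FF$.
\end{Prop}

\begin{proof}
Keep the notation $U$, and let $\beta\ne0$. By Lemma~\ref{lem:K0}, it suffices to show that $[M]\in U$ for every finite $Z(\beta)$-module $M$ killed by $W$. Put $z=\pi^n=W_\beta$. If a power of $z$ kills $M$, then $[M]\in U$ by Lemma~\ref{lem:dev}, applied to the modules $z^rM/z^{r+1}M$.

\smallskip\noindent
(i) Assume that $c(\beta)\ne0$. The map $z\colon q^{-c(\beta)}M\to M$ gives
\[
\bigl(1-q^{-c(\beta)}\bigr)[M]=[\Coker z]-[\Ker z]\in U .
\]
The scalar is invertible in $\FF$.

\smallskip\noindent
(ii) Assume that $c(\beta)=0$. Put $t=t_\beta$, and let $\cor'$ be generated over $\cor_0$ by the other $t_\gamma$, so that $\cor=\cor'(t)$. Let $Z'$ be the algebra $Z(\beta)$ defined over $\cor'$. Then $W=W'+tz$, where $W'$ and $z$ are central elements of $Z'$ of degree zero.

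Choose finitely many homogeneous generators of $M$, and let $N'\subset M$ be the $Z'$-submodule that they generate. Put $N=\cor\otimes_{\cor'}N'$. This is a finite $Z(\beta)$-module, and there is a surjection
\[
\psi\colon N/WN\longrightarrow M .
\]
After inverting $z$, we have $W=z(t+W'/z)$. This is injective on $N'[z^{-1}][t]$. Its cokernel is $N'[z^{-1}]$, with $t$ acting as $-W'/z$. Since $WM=0$, the scalar $t$ acts on $M[z^{-1}]$ in the same way. So the inclusion $N'[z^{-1}]\subset M[z^{-1}]$ is $\cor'[t]$-linear, and it remains injective under the flat extension $\cor'[t]\to\cor$.

It follows that $\Ker(W|_N)$ and $\Ker\psi$ vanish after inverting $z$. Both are finitely generated, so a power of $z$ kills them. By Lemma~\ref{lem:K0},
\[
[M]=[N/WN]-[\Ker\psi]=[\Ker(W|_N)]-[\Ker\psi]\in U .\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Convolution is exact and associative, so (R3) shows that the $f_i$ satisfy the quantum Serre relations. By Theorem~\ref{thm:comm} with $N=L(j)$, a regular $X\in\cC^\Lambda(\beta)$ satisfies
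\[
[E_iF_jX]-[F_jE_iX]=\delta_{ij}\bigl(q^{-(\alpha_i|\beta)}-q^{(\alpha_i|\beta-2\Lambda)}\bigr)[X].
\]
Such classes span, and this identity is \eqref{eq:ef}. By Proposition~\ref{prop:gen} and induction on the height, $v$ generates $[\cC^\Lambda]_\FF$. Lemma~\ref{lem:hw} gives (a). By Lemma~\ref{lem:chi} and (R2), the kernel of $\chi$ is the submodule $M'$ of Lemma~\ref{lem:hw}. This gives (b). \qed

\begin{Rem}\label{rem:need}
(i) Let $\g=\mathfrak{sl}_3$, $\langle h_1,\Lambda\rangle=1$ and $\langle h_2,\Lambda\rangle=-2$. The weight space $V(\Lambda)_{\alpha_1+\alpha_2}$ is a line, on which $e_1e_2$ and $e_2e_1$ are both non-zero. The two simple $R(\alpha_1+\alpha_2)$-modules are one-dimensional. So this line contains the class of neither, and $V(\Lambda)\subset[\Rep(R)]_\FF$ does not come from a quotient of $R$.

(ii) If $W$ is replaced by $0$, then $Z(\beta)\otimes_{R(\beta)}L$ is a finite factorization for every $L\in\Rep(R(\beta))$. The formula in the proof of Lemma~\ref{lem:chi} shows that its character is that of $L$ with the words reversed, up to a common factor. So in that case $\chi$ is onto $[\Rep(R)]_\FF$.
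\end{Rem}

\section{The cyclotomic Khovanov-Lauda-Rouquier algebras}

In this section $\Lambda\in P^+$.

\subsection{Comparison with $\cC^\Lambda$}
Recall that $R^\Lambda(\beta)$ is the quotient of $R(\beta)$ by the ideal generated by the elements $x_1^{\langle h_{\nu_1},\Lambda\rangle}e(\nu)$. It is finite-dimensional \cite[Corollary 4.4]{KK12}.

\begin{Thm}\label{thm:dom}
Right multiplication induces an algebra isomorphism $R^\Lambda(\beta)\simeq H^0(G_\beta)^{\mathrm{op}}$, and $H^1(G_\beta)=0$. Moreover, $\chi$ is an isomorphism from $[\cC^\Lambda]_\FF$ onto $[\Rep(R^\Lambda)]_\FF$.
\end{Thm}

\begin{proof}
We use \eqref{eq:H}. Each $C_p=\Hom(P_p,G_\beta)$ is a finitely generated projective right $R(\beta)$-module, hence free over $\cS$. By Lemma~\ref{lem:lin}, $h_0$ induces zero on $\bigoplus_pC_p$. Filtering by $p$, we get a spectral sequence whose first non-zero differential is $\partial=h_1^*\colon C_{p+1}\to C_p$.

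Let $W^{(1)}$ be the part of $W$ of $y$-degree one. It is $W_{\mathrm{cyc}}$, except that a term with $\langle h_i,\Lambda\rangle=0$ is multiplied by the non-zero scalar $1+t_{\alpha_i}$. Choose $h_1$ as a sum of homogeneous homotopies, one for each $y$-homogeneous part of $W$. By Lemma~\ref{lem:lin}, the parts of $y$-degree at least two contribute nothing to $\partial$. For the potential $W^{(1)}$ one can take $h_r=0$ for $r\ge2$, again by $y$-degree. So $H_*(C,\partial)$ is the endomorphism algebra of $G_\beta$ for the potential $W^{(1)}$.

We compute $H_0(C,\partial)$. We have $C_0=R(\beta)$. Exactness in $y$-degree one identifies $T_1$ with $R(\beta)\pi R(\beta)$, and $\partial\colon\Hom_{R(\beta)}(T_1,R(\beta))\to R(\beta)$ is evaluation at $W^{(1)}$. By Proposition~\ref{prop:basis},
\[
T_1=\bigoplus_{i,u}R(\beta)e(i,*)\pi b_u,
\]
with the $b_u$ of \eqref{eq:dual} for $\gamma=\alpha_i$. Each summand is isomorphic to $R(\beta)e(i,*)$. By \eqref{eq:dual}, the image of $\partial$ is
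\[
\sum_{i,u}\tau_u\,x_1^{\langle h_i,\Lambda\rangle}e(i,*)R(\beta).
\]
By (R1), this is the cyclotomic ideal. Thus $H_0(C,\partial)=R^\Lambda(\beta)$.

The algebra $R(\beta)$ acts on $H_*(C,\partial)$ through its image in that algebra, and so through $R^\Lambda(\beta)$. Hence $H_*(C,\partial)$ is finite-dimensional. Now $C$ is a complex of length at most $n$ of free graded modules over a polynomial ring in $n$ variables. By the acyclicity lemma of Peskine and Szpiro, such a complex with finite-dimensional homology is exact in positive degrees. The spectral sequence therefore degenerates, which proves the first assertion.

Take $\beta=m\alpha_i$ with $m=\langle h_i,\Lambda\rangle+1$. Then $R^\Lambda(\beta)=0$, so $P$ is contractible. All terms of $P_\bullet\to G_\beta$ are free over $\cS$, so this resolution stays exact modulo $\cS_+$. Hence $G_\beta/\cS_+G_\beta\simeq P/\cS_+P\simeq0$ in $\cC^\Lambda(\beta)$. Since $R(\beta)$ has only one simple module up to shift, the class of this object is a non-zero multiple of $f_i^mv$. So $f_i^mv=0$ for all $i$. Thus the highest weight module $[\cC^\Lambda]_\FF$ is integrable, hence irreducible, and $\chi$ is injective.

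Each $H^\epsilon(X)$ is an $R^\Lambda(\beta)$-module. So the image of $\chi$ lies in $[\Rep(R^\Lambda)]_\FF$, and the two are equal by \eqref{eq:KK}.
\end{proof}

\subsection{Arbitrary base rings}\label{ss:ring}
Let $k=\bigoplus_{n\ge0}k_n$ be any commutative graded ring. As in \cite{KK12}, take homogeneous $Q_{ij}\in k[u,v]$ in which the coefficient of $u^{-a_{ij}}$ is invertible, and homogeneous monic polynomials $a_i^\Lambda\in k[u]$ of degree $\langle h_i,\Lambda\rangle$ in $u$. Let $R_k^\Lambda(\beta)$ be the quotient of the Khovanov-Lauda-Rouquier algebra over $k$ by the $a^\Lambda_{\nu_1}(x_1)e(\nu)$. It is finitely generated projective over $k$, and restriction and induction $E_i^\Lambda$, $F_i^\Lambda$ preserve finitely generated projective modules \cite[\S4]{KK12}.

\begin{Thm}\label{thm:ring}
There is an isomorphism
\[
[\Proj(R_k^\Lambda)]\simeq K_0(k_0)\otimes_\Z V_\A(\Lambda),
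\]
under which $E_i^\Lambda$ and $F_i^\Lambda$ act on the second factor as they do over a field.
\end{Thm}

\begin{proof}
Let $\mathbf u$ be the graded ring obtained from $\Z$ by adjoining the coefficients of the $Q_{ij}$ and $a_i^\Lambda$ as indeterminates, and inverting those that must be invertible. Then $R_k^\Lambda=k\otimes_{\mathbf u}R^\Lambda_{\mathbf u}$. The ring $D=\mathbf u_0$ is a polynomial ring over a Laurent polynomial ring over $\Z$. So it is a regular domain with $K_0(D)=\Z$.

\smallskip\noindent
(i) \emph{Strings.} Fix a sequence $i_1,i_2,\dots$ containing every index infinitely often. Consider the sequences $\mathbf a=(a_1,a_2,\dots)$ with $\sum a_r\alpha_{i_r}=\beta$, in lexicographic order. Let $e_{\mathbf a}$ be the product of the standard primitive nil-Hecke idempotents inside $e(\dots,i_2^{a_2},i_1^{a_1})$. It is defined over $\Z$.

Over a field, each simple module $L$ has a largest $\mathbf a$ with $e_{\mathbf a}L\ne0$. For this $\mathbf a$ we have $\dim e_{\mathbf a}L=1$, and $\mathbf a$ determines $L$ up to shift \cite[\S3.2]{KL09}. By this triangularity and \eqref{eq:KK}, $\mathbf a$ arises from a simple $R^\Lambda(\beta)$-module exactly when $f_{i_1}^{(a_1)}f_{i_2}^{(a_2)}\cdots v_\Lambda$ is not in the $\Q(q)$-span of the monomials with larger sequences. So the list $\mathbf a_1>\cdots>\mathbf a_m$ of these sequences is independent of the field and of the parameters. Put
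\[
A=R_k^\Lambda(\beta),\quad\varepsilon_j=e_{\mathbf a_j},\quad
A_j=A/(\varepsilon_1,\dots,\varepsilon_{j-1}),\quad B_j=\varepsilon_jA_j\varepsilon_j .
\]
These algebras commute with base change. If $k$ is a field, then $A_{m+1}=0$ and $B_j$ is local with residue field $k$. By Nakayama's lemma over $\mathbf u$, we have $A_{m+1}=0$ for every $k$.

\smallskip\noindent
(ii) \emph{Projective $B_j$-modules.} First let $k=D$. Then $B_j$ is finite over $D$, and each fibre is local with trivial residue extension. The generic fibre gives a homogeneous algebra map from $B_j$ to the fraction field of $D$. Its image is $D$, because $D$ is normal. Each fibre has only one prime ideal, so the kernel lies in every prime ideal of $B_j$. It is therefore nilpotent.

For general $k$ we obtain a surjection $B_j\to k_0$ whose kernel $N$ has a power contained in $k_{>0}B_j$. So high powers of $N$ lie in arbitrarily high degrees. By the graded Nakayama lemma, every finitely generated projective graded $B_j$-module $T$ is isomorphic to $B_j\otimes_{k_0}T/NT$.

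\smallskip\noindent
(iii) \emph{Spanning.} Put $J=A_j\varepsilon_jA_j$. Let $T,T'$ be finitely generated projective $A_j$-modules with $T/JT\simeq T'/JT'$. Lift this isomorphism and its inverse to $f\colon T\to T'$ and $g\colon T'\to T$. Then $1-gf$ has image in $JT$. So it factors through a map $h\colon T\to Y$, where $Y$ is a finite sum of shifts of $A_j\varepsilon_j$. The map $(f,h)\colon T\to T'\oplus Y$ is split injective. Its cokernel $Y'$ satisfies $JY'=Y'$, so it is a summand of a sum of shifts of $A_j\varepsilon_j$.

It follows that the kernel of $[\Proj(A_j)]\to[\Proj(A_{j+1})]$ comes from $[\Proj(B_j)]$. By (ii) and descending induction on $j$, the map
\begin{equation}\label{eq:span}
K_0(k_0)[q^{\pm1}]^{\oplus m}\to[\Proj(A)],\qquad
([M_j])_j\mapsto\sum_j[M_j\otimes_{k_0}A\varepsilon_j],
\end{equation}
is surjective.

\smallskip\noindent
(iv) \emph{Independence.} Over $D$, consider the right module $L_j=D\otimes_{B_j}\varepsilon_jA_j$. We have $L_j\varepsilon_l=0$ for $l<j$, and $L_j\varepsilon_j=D$. The ring $D$ has finite global dimension, and $R^\Lambda_D(\beta)$ is projective over it. So $L_j$ has a finite resolution $L_j^\bullet$ by graded right modules that are finitely generated projective over $D$. For general $k$, define
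\[
[\Proj(A)]\to K_0(k_0)[q^{\pm1}],\qquad
[T]\mapsto\sum_r(-1)^r\bigl[(k_0\otimes_DL_j^r)\otimes_AT\bigr].
\]
The composite of \eqref{eq:span} with these $m$ maps is unitriangular. So \eqref{eq:span} is bijective.

\smallskip
In particular, $[\Proj(R^\Lambda_{\mathbf u}(\beta))]$ has the $\A$-basis $[A\varepsilon_j]$. Base change to a field therefore identifies $[\Proj(R^\Lambda_{\mathbf u})]$ with $V_\A(\Lambda)$. The bijectivity of \eqref{eq:span} says that
\[
K_0(k_0)\otimes_\Z[\Proj(R^\Lambda_{\mathbf u})]\to[\Proj(R^\Lambda_k)],\qquad
[M]\otimes[T]\mapsto[M\otimes_{k_0}k\otimes_{\mathbf u}T],
\]
is an isomorphism. Both maps commute with induction and restriction.
\end{proof}

\end{document}
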